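\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb,euscript}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmk}{Theorem}
\renewcommand{\thethmk}{\Alph{thmk}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eS}{\EuScript{S}}
\newcommand{\eU}{\EuScript{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
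\newcommand{\textbi}[1]{\textit{\textbf{#1}}}

\begin{document}

\begin{frontmatter}

\title{The Parameter Spaces for Continuous Enumeration of Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kato's theorem on the continuous choice of eigenvalues along a path of matrices was extended by Azamov, Daniels and Tanaka to paths of unitary Schatten-class perturbations of the identity, and to paths of summable multisets. We determine exactly which separable metrisable spaces can replace the interval in these theorems. For unitary operators, they are the spaces on which every continuous circle-valued function has a continuous logarithm. For multisets, compact operators and matrices, they are the spaces that embed in a real tree, and the existence of continuous square roots already forces such an embedding. We also show that neither characterisation extends to all topological spaces. In particular, continuous enumeration can fail on a non-separable real tree.
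\end{abstract}

\begin{keyword}
Continuous Enumeration of Eigenvalues \sep Unitary Spectral Flow \sep Schatten-class Perturbations \sep Real Trees
\end{keyword}

\end{frontmatter}

\section{Introduction}

The starting point is the following finite-dimensional result of T.\,Kato.

\begin{thmk}[{\cite[Theorem II.5.2]{Kato}}]
\label{Kato}
If $I$ is an interval and $A : I \to M_n(\C)$ is continuous, then there are continuous functions $\lambda_1,\dots,\lambda_n : I \to \C$ whose values at each $t$ are the eigenvalues of $A(t)$, counted with multiplicity.
\end{thmk}

Azamov, Daniels and Tanaka extended it to infinite dimensions. Let $\cH$ be a separable infinite-dimensional Hilbert space, $\Phi$ a symmetric norm, and $\fS_\Phi(\cH)$ the corresponding Schatten class. Let $\eU_\Phi(\cH,1)$ be the group of unitary operators $U$ with $U-1 \in \fS_\Phi(\cH)$, metrised by $\|U-U'\|_\Phi$. For a based metric space $(X,x_0)$, let $\eS_\Phi(X,x_0)$ be the metric space of $\Phi$-summable multisets $\{s_1,s_2,\dots\}^*$ in $X$ (see \S\ref{Multisets}). A \textbi{continuous enumeration} of a mapping $S : Y \to \eS_\Phi(X,x_0)$ is a sequence of continuous mappings $\lambda_j : Y \to X$ with
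\[
S(y) = \{\lambda_1(y),\lambda_2(y),\dots\}^*, \qquad y \in Y.
\]
Spectra are regarded as multisets, with basepoint $0$ for compact operators and basepoint $1$ for members of $\eU_\Phi(\cH,1)$.

\begin{thmk}[{\cite[Theorems 1.1 and 3.1]{ADT}}]
\label{ADT}
Let $I$ be an interval. The spectrum of every continuous family $I \to \eU_\Phi(\cH,1)$ has a continuous enumeration. So does every continuous mapping $I \to \eS_\Phi(X,x_0)$.
\end{thmk}

We ask which spaces $Y$ can take the place of $I$. The two assertions of Theorem \ref{ADT} lead to different answers. We write $H^1(Y)=0$ if every continuous mapping of $Y$ into the unit circle $\T$ has the form $e^{2\pi i \ell}$ for some continuous $\ell : Y \to \R$, called a \textbi{lift}. For metrisable $Y$, this is the vanishing of the first integral \v{C}ech cohomology group.

\begin{thm}
\label{Unitary}
Let $Y$ be a topological space, and let $\Phi$ be a symmetric norm.
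\begin{enumerate}[(i)]
\item If $H^1(Y)=0$, then the spectrum of every continuous family $Y \to \eU_\Phi(\cH,1)$ has a continuous enumeration.
\item The converse holds whenever $Y$ is second countable or locally connected.
\end{enumerate}
\end{thm}

Without unitarity, the class of admissible spaces is much smaller. The following theorem, which assumes no compactness, completeness or connectedness, is our main result.

\begin{thm}
\label{Main}
Let $Y$ be a non-empty separable metrisable space, and let $\Phi$ be a symmetric norm. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item The space $Y$ is homeomorphic to a subset of a real tree.
\item For every $(X,x_0)$, every continuous mapping $Y \to \eS_\Phi(X,x_0)$ has a continuous enumeration.
\item The spectrum of every continuous family $Y \to \fS_\Phi(\cH)$ has a continuous enumeration.
\item Theorem \ref{Kato} holds for every $n$ with $Y$ in place of $I$.
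\item Every continuous function $Y \to \C$ has a continuous square root.
\end{enumerate}
\end{thm}

For instance, unitary families can be enumerated over every convex subset of a Banach space and every simply connected manifold. General families need not be enumerable even over the compact contractible comb $([0,1]\times\{0\}) \cup (\{0,1,\frac12,\frac13,\dots\}\times[0,1])$, because connected subsets of real trees are locally connected. They are always enumerable over Erd\H{o}s space, which is totally disconnected and one-dimensional and embeds in a real tree by \cite{OT}.

Two lines of earlier work are close to Theorem \ref{Main}. Hull, Payne and Weighill \cite{HPW} recently decomposed families of persistence diagrams parametrised by a real tree into continuous branches. The implication (i)$\Rightarrow$(ii) is a result of that type, for arbitrary separable subsets of trees and arbitrary targets. The second line concerns roots of polynomials over \emph{compact} spaces. Countryman \cite{Countryman} proved that, for first countable compact Hausdorff spaces, (iv) and (v) are equivalent to hereditary unicoherence together with a weak form of local connectedness. Hatori and Miura \cite{HM} characterised (v) for locally connected compact Hausdorff spaces. Most of our work goes into the implication (v)$\Rightarrow$(i), where compactness is unavailable and the components of $Y$ may all be points.

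That implication uses ideas from the theory of almost zero-dimensional spaces, which Oversteegen and Tymchatyn \cite{OT} embedded in real trees. Lemmas \ref{Retraction} and \ref{Kadec} are modelled on the retractions onto C-sets and the Kadec-type functions of that theory \cite{AD,DvM}. The proof of Theorem \ref{Unitary}(i) uses the counting functions behind Pushnitski's definition of unitary spectral flow \cite{Pushnitski}, and the ordering of eigenvalues up to a shift, which Nowaczyk \cite{Nowaczyk} used for Dirac operators. The main new point in that theorem is the converse.

After the preliminaries in \S\ref{Preliminaries}, we prove Theorem \ref{Main} in \S\ref{Enumeration}, apart from one topological construction which occupies \S\ref{Acyclic}. Theorem \ref{Unitary} is proved in \S\ref{UnitarySection}. Neither Theorem \ref{Kato} nor Theorem \ref{ADT} is used. The Appendix shows that the hypotheses on $Y$ in Theorems \ref{Unitary}(ii) and \ref{Main} cannot be omitted. We do not classify the admissible spaces outside these hypotheses.

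\section{Multisets, Trees and Clopen Sets}
\label{Preliminaries}

\subsection{Summable multisets}
\label{Multisets}

We recall the setting of \cite[\S2]{ADT}, with $\N=\{1,2,\dots\}$. A \textbi{symmetric norm} is a norm $\Phi$ on finitely supported real sequences which is invariant under permutations and changes of sign, with $\Phi(1,0,0,\dots)=1$. It extends to null sequences by taking the limit over truncations, and satisfies $\sup_i|\xi_i| \leq \Phi(\xi) \leq \sum_i |\xi_i|$. The two extreme norms are indicated by the subscripts $\infty$ and $1$. The norm of $\fS_\Phi(\cH)$ is $\Phi$ applied to the singular numbers.

A sequence $(s_i)$ converging to $x_0$ in $(X,d)$ defines a multiset $S=\{s_1,s_2,\dots\}^*$, which records how often each $x \neq x_0$ occurs. The basepoint always has infinite multiplicity, and $\supp S$ is the set of points of positive multiplicity. The sequence is a \textbi{proper enumeration} of $S$ if it contains $x_0$ infinitely often. The space $\eS_\Phi(X,x_0)$ consists of the multisets with $\Phi((d(s_i,x_0))_i)<\infty$. Its metric is
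\[
d_\Phi(S,S') = \inf_\pi \Phi\big((d(s_i,s'_{\pi(i)}))_{i}\big),
\]
where $(s_i),(s_i')$ are proper enumerations and $\pi$ ranges over the permutations of $\N$.

The inclusions $\eS_1 \subseteq \eS_\Phi \subseteq \eS_\infty$ and $\fS_1 \subseteq \fS_\Phi \subseteq \fS_\infty$ are continuous. The spectrum, counted with algebraic multiplicity, defines continuous mappings
\begin{equation}
\label{Spectrum}
\sigma : \fS_\infty(\cH) \to \eS_\infty(\C,0), \qquad \sigma : \eU_\infty(\cH,1) \to \eS_\infty(\T,1);
\end{equation}
see \cite[Lemma XI.9.5]{DS} and \cite[\S4.2]{ADT}.

\subsection{Trees}

A \textbi{real tree} is a metric space in which any two distinct points are joined by a unique arc, and this arc is isometric to an interval. A metric space $(Y,\delta)$ embeds isometrically in a real tree if and only if it satisfies the four-point condition \cite{Dress}
\begin{equation}
\label{FourPoint}
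\delta(y_1,y_2)+\delta(y_3,y_4) \leq \max\{\delta(y_1,y_3)+\delta(y_2,y_4),\ \delta(y_1,y_4)+\delta(y_2,y_3)\}.
\end{equation}

By an \textbi{order tree} we mean a partially ordered set $\cD$ in which any two elements have a greatest lower bound $x \wedge x'$, and the elements below any given one form a chain. We put
\[
I(x,x') := \{w \in \cD \mid x \wedge x' \leq w \leq x \ \text{ or } \ x \wedge x' \leq w \leq x'\}.
\]
Every finite subset of $\cD$ lies in a finite set $F$ closed under $\wedge$. The Hasse diagram of $F$ is a finite tree, in which the path from $x$ to $x'$ has vertex set $F \cap I(x,x')$. Thus the sets $I(x,x')$ obey the usual rules for paths in a tree. In particular, any three elements have a median.

\subsection{Clopen sets}

Two sets $A,B$ are \textbi{split} in a space $Z$ if some clopen subset of $Z$ contains $A \cap Z$ and misses $B$. We use three elementary facts. If each of finitely many $A_i$ is split from each of finitely many $B_j$, then their unions are split. If $Z$ is partitioned into open sets in each of which $A,B$ are split, then they are split in $Z$. If they are not split, and a locally constant function on $Z$ is constant on each of $A \cap Z$ and $B \cap Z$, then the two values agree.

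A \textbi{C-set} is an intersection of clopen sets. In a separable metrisable space, the complement of a C-set is a countable disjoint union of clopen sets.

\section{Continuous Enumeration over Subsets of Real Trees}
\label{Enumeration}

\begin{notation}
In \S\S\ref{Enumeration}--\ref{Acyclic}, $Y$ is a non-empty separable metrisable space.
\end{notation}

\subsection{The strategy of the proof}

We pass from square roots to real trees through two intermediate notions.

\begin{defn}
The space $Y$ is \textbi{hereditarily acyclic} if the following holds whenever $Z_0,Z_1 \subseteq Y$ are closed in $Z_0 \cup Z_1$. For every locally constant $g : Z_0 \cap Z_1 \to \Z/2$ there are locally constant $h_i : Z_i \to \Z/2$ with $g = h_0+h_1$ on $Z_0 \cap Z_1$.
\end{defn}

\begin{defn}
A \textbi{scaffold} for $Y$ is an order tree $\cD \supseteq Y$, together with a mapping $\Lambda : \cD \to Y$ fixing $Y$ pointwise, such that
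\begin{equation}
\label{ScaffoldCondition}
y_k \to y \text{ in } Y \ \text{ and } \ w_k \in I(y,y_k) \quad \Longrightarrow \quad \Lambda w_k \to y.
\end{equation}
\end{defn}

We shall prove four results.

\begin{pro}
\label{TreeEnumeration}
If $Y$ is a subset of a real tree, then every continuous $S : Y \to \eS_\infty(X,x_0)$ has a continuous enumeration.
\end{pro}

\begin{pro}
\label{Roots}
If every continuous function $Y \to \C$ has a continuous square root, then $Y$ is hereditarily acyclic.
\end{pro}

\begin{thm}
\label{Scaffold}
If $Y$ is hereditarily acyclic, then it has a scaffold.
\end{thm}

\begin{pro}
\label{Embedding}
If $Y$ has a scaffold, then it is homeomorphic to a subset of a real tree.
\end{pro}

\begin{proof}[Proof of Theorem \ref{Main} from these results]
Proposition \ref{TreeEnumeration} and \eqref{Spectrum} show that (i) implies (ii) and (iii).

Assume (ii) or (iii), and let $A : Y \to M_n(\C)$ be continuous. The family
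\[
A' := \big(2+(1+\|A\|)^{-1}A\big) \oplus 0
\]
is continuous in $\fS_1(\cH)$, and its spectrum is continuous in $\eS_1(\C,0)$. Hence $\sigma(A')$ has a continuous enumeration $(\lambda_j)$. There are exactly $n$ non-zero eigenvalues at each point, so the $n$-element set $\{j \mid \lambda_j(y) \neq 0\}$ is locally constant in $y$. Listing these indices in increasing order gives $n$ continuous eigenvalues of $A'$, and hence of $A$. This proves (iv).

Applying (iv) to $\left(\begin{smallmatrix} 0 & f \\ 1 & 0\end{smallmatrix}\right)$ gives (v). The last three results above show that (v) implies (i).
\end{proof}

\subsection{Enumeration by compactness (Proof of Proposition \ref{TreeEnumeration})}

We match multisets along finite subtrees and pass to a limit. The next lemma prevents the matching errors from accumulating.

\begin{lem}
\label{Chain}
For $S_0 \in \eS_\infty(X,x_0)$ and $\epsilon>0$ there is $\eta>0$ with the following property. If $z_0,\dots,z_m \in X$ satisfy $z_0 \in \supp S_0$, $\dist(z_k,\supp S_0)<\eta$ and $d(z_{k-1},z_k)<4\eta$ for $1 \leq k \leq m$, then $d(z_0,z_m)<\epsilon$.
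\end{lem}
\begin{proof}
Partition $\supp S_0$ into its intersection with the ball $B_{\epsilon/4}(x_0)$ and finitely many singletons. Choose $\eta<\epsilon/2$ so that distinct pieces are at least $6\eta$ apart. Then every $z_k$ is within $\eta$ of the piece containing $z_0$, whose diameter is at most $\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{TreeEnumeration}]
Let $d_T$ be the metric of the tree. Fix a proper enumeration $(s_i(y))_i$ of each $S(y)$.

(A) Let $F \subseteq Y$ be finite and non-empty. Its convex hull is a finite simplicial tree whose vertices include $F$. For each vertex $v$, choose a nearest point $\hat v \in F$. For each edge $vw$, choose a permutation $\pi_{vw}=\pi_{wv}^{-1}$ of $\N$ with
\[
d\big(s_i(\hat v), s_{\pi_{vw}(i)}(\hat w)\big) \leq 2\,d_\infty(S(\hat v),S(\hat w)), \qquad i \in \N.
\]
Composing along paths gives permutations $\pi^F_{yy'}$ for $y,y' \in F$, with $\pi^F_{y'y''} \circ \pi^F_{yy'} = \pi^F_{yy''}$.

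Given $y \in Y$ and $\epsilon>0$, take $\eta$ from Lemma \ref{Chain} for $S(y)$. Choose $\delta>0$ so that $d_\infty(S(y),S(z))<\eta$ whenever $z \in Y$ and $d_T(y,z)<2\delta$. Suppose that $y,y' \in F$ and $d_T(y,y')<\delta$. Each vertex $v$ between $y$ and $y'$ satisfies $d_T(y,\hat v) \leq 2d_T(y,v)<2\delta$, so Lemma \ref{Chain} gives
\begin{equation}
\label{Equicontinuity}
d\big(s_i(y), s_{\pi^F_{yy'}(i)}(y')\big)<\epsilon, \qquad i \in \N.
\end{equation}
Note that $\delta$ does not depend on $F$.

(B) Take an ultrafilter $\fu$ on the collection of all such $F$ which contains $\{F \mid y \in F\}$ for every $y \in Y$. Write $(y,i) \sim (y',i')$ if $\pi^F_{yy'}(i)=i'$ for $\fu$-almost all $F$. This is an equivalence relation on $Y \times \N$, and each class $\gamma$ meets each $\{y\} \times \N$ at most once. Put $\lambda_\gamma(y) := s_i(y)$ if $(y,i) \in \gamma$, and $\lambda_\gamma(y) := x_0$ if there is no such $i$. Every $x \neq x_0$ then occurs among the $\lambda_\gamma(y)$ with its multiplicity in $S(y)$.

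Fix $(y_0,i_0) \in \gamma$. Along $\fu$, the index $\pi^F_{y_0y}(i_0)$ is either almost always constant or tends to infinity. In both cases
\[
\lambda_\gamma(y) = \lim_{\fu} s_{\pi^F_{y_0y}(i_0)}(y).
\]
By \eqref{Equicontinuity}, each $\lambda_\gamma$ is continuous. If it is not identically $x_0$, it therefore differs from $x_0$ at some point of a fixed countable dense subset of $Y$. Hence only countably many $\lambda_\gamma$ are not identically $x_0$. Together with copies of the constant mapping $x_0$, they enumerate $S$.
\end{proof}

\subsection{Square roots (Proof of Proposition \ref{Roots})}

\begin{proof}
We first show that a continuous $f : Z \to \T$ on any subspace $Z$ has a continuous square root. Cover $Z$ by countably many open sets $W_n \subseteq Y$, with constants $a_n \in \T$ such that $\operatorname{Re}(a_n/f)>0$ on $W_n \cap Z$. Choose continuous $\chi_n : Y \to [0,2^{-n}]$ which are positive exactly on $W_n$. The function $F=\sum_n a_n\chi_n$ has a continuous square root on $Y$. So does $F/f$ on $Z$, because its real part is positive. Their quotient is a square root of $f$.

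Now let $Z_0,Z_1,g$ be given. Regard $g$ as $\{0,1\}$-valued, and extend it to a continuous $u : Z_0 \to [0,1]$. The function equal to $e^{2\pi i u}$ on $Z_0$ and to $1$ on $Z_1$ is continuous. A continuous square root of it has the form $(-1)^{h_0}e^{\pi i u}$ on $Z_0$ and $(-1)^{h_1}$ on $Z_1$, with $h_0,h_1$ locally constant. Comparing these on $Z_0 \cap Z_1$ gives $g=h_0+h_1$.
\end{proof}

\subsection{A tree metric (Proof of Proposition \ref{Embedding})}

\begin{proof}
Let $d \leq 1$ be a compatible metric on $Y$, and put $\omega(y,y') := \diam \Lambda(I(y,y'))$. By \eqref{ScaffoldCondition}, $\omega(y,y') \to 0$ as $y' \to y$. For $p \in Y$ and $x,x' \in \cD$, let
\[
h_p(x) := \sup_{w \in I(p,x)} d(p,\Lambda w), \qquad d_p(x,x') := h_p(x)+h_p(x')-2h_p(m),
\]
where $m$ is the median of $p,x,x'$. Since $I(p,x) = I(p,m) \cup I(m,x)$, we have $0 \leq h_p(x)-h_p(m) \leq \diam\Lambda(I(m,x))$. Thus, for $y,y' \in Y$,
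\begin{equation}
\label{Heights}
d(p,y) \leq h_p(y) \leq \omega(y,p), \qquad |h_p(y)-h_p(y')| \leq d_p(y,y') \leq 2\omega(y,y').
\end{equation}
Take a dense sequence $(p_j)$ in $Y$, and put $\delta := \sum_j 2^{-j}d_{p_j}$.

On a finite $\wedge$-closed set containing $p$, the function $d_p$ is the path distance in the Hasse diagram with edge lengths $|h_p(v)-h_p(w)|$. On such a set containing $p_1,\dots,p_N$ and four given points, the $N$-th partial sum of $\delta$ is therefore a path distance in a finite tree with non-negative edge lengths. Letting $N \to \infty$ shows that $\delta$ is a pseudometric satisfying \eqref{FourPoint}.

If $y_k \to y$, then $\delta(y,y_k) \leq 2\omega(y,y_k) \to 0$. Conversely, if $\delta(y,y_k) \to 0$, then \eqref{Heights} gives, for every $j$,
\[
\limsup_k d(y,y_k) \leq d(y,p_j)+h_{p_j}(y) \leq 2\omega(y,p_j).
\]
The right-hand side can be made arbitrarily small. Hence $\delta$ is a metric inducing the topology of $Y$, and $(Y,\delta)$ embeds in a real tree.
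\end{proof}

\section{Hereditarily Acyclic Spaces}
\label{Acyclic}

To prove Theorem \ref{Scaffold}, we show that the components of $Y$ are tree-like retracts, and then construct a function which tells us where to join them together.

\begin{notation}
In this section $Y$ is hereditarily acyclic, with a compatible metric $d$. Every subspace is again hereditarily acyclic, so each lemma also applies to subspaces of $Y$.
\end{notation}

\subsection{Retractions onto C-sets}

\begin{lem}
\label{Splitting}
If $R_0,R_1$ are disjoint closed sets whose union is a C-set, then they are split in $Y$. Consequently, every component of $Y$ is a C-set.
\end{lem}
\begin{proof}
Write $Y \setminus (R_0 \cup R_1)$ as a disjoint union of clopen sets $C_n$, $n \in \N$, some of which may be empty. Fix a countable base. For basic sets $B,B'$, let $N(B,B')$ be the set of $n$ for which $B,B'$ are not split in $C_n$. Choose $\gamma : \N \to \Z/2$ which is non-constant on every infinite $N(B,B')$. This is done by visiting these countably many sets in turn and taking two unused elements from each.

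Let $u : Y \to [0,1]$ be continuous with $u=i$ on $R_i$, and put $Z_0 := \{u \leq 1/2\}$ and $Z_1 := \{u \geq 1/2\}$. By acyclicity, there are locally constant $h_i : Z_i \to \Z/2$ with $h_0+h_1=\gamma(n)$ on $C_n \cap Z_0 \cap Z_1$ for all $n$. Thus $h_0$ and $h_1+\gamma(n)$ glue to a locally constant function on $C_n$. Suppose that $h_0$ is constant on a basic set $B \subseteq Z_0$ and $h_1$ is constant on a basic set $B' \subseteq Z_1$. Then $\gamma(n)=h_0(B)+h_1(B')$ for all $n \in N(B,B')$, so $N(B,B')$ is finite.

Let $A_m$ and $A'_m$ be the unions of the first $m$ basic sets of these two kinds, with $A_0=A'_0=\emptyset$. The $A_m$ cover $R_0$, and the $A'_m$ cover $R_1$. For each $m$, the sets $A_m,A'_m$ are split in all but finitely many $C_n$. We can therefore choose $m(n) \to \infty$ and clopen sets $D_n \subseteq C_n$ which contain $A_{m(n)} \cap C_n$ and miss $A'_{m(n)}$. The set $D := R_0 \cup \bigcup_n D_n$ is open, because a point of $R_0 \cap A_m$ has the neighbourhood
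\[
A_m \setminus \bigcup_{m(n)<m} C_n \subseteq D.
\]
Its complement is open for the same reason, so $D$ splits $R_0$ from $R_1$.

Finally, the intersection of all clopen sets containing a given point is a C-set, no two points of which are split. By the first assertion it is connected, and so it is the component of that point.
\end{proof}

\begin{lem}
\label{Retraction}
For every non-empty C-set $R$ there is a continuous retraction $r : Y \to R$ which is locally constant on $Y \setminus R$.
\end{lem}
\begin{proof}
Choose pairs $(R_0^i,R_1^i)$, $i \in \N$, of disjoint closed subsets of $R$ such that, for all $y \in R$ and $\epsilon>0$, some $i$ satisfies
\begin{equation}
\label{Pairs}
y \in R_0^i, \qquad R \setminus R_1^i \subseteq B_\epsilon(y).
\end{equation}
By Lemma \ref{Splitting}, the subspace $(Y \setminus R) \cup R_0^i \cup R_1^i$ has a clopen subset $D_i$ which contains $R_0^i$ and misses $R_1^i$. Write $Y \setminus R$ as a disjoint union of clopen sets $C_n$. For $x \in C_n$, let $m(x)$ be the largest $m \in \{0,\dots,n\}$ for which
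\[
R_m(x) := R \setminus \bigcup \{R_1^l \mid l \leq m,\ x \in D_l\}
\]
is non-empty. Let $r(x)$ be a point of $R_{m(x)}(x)$, chosen to depend only on that set, and let $r$ fix $R$ pointwise. Then $r$ is locally constant on each $C_n$.

Let $y,\epsilon,i$ be as in \eqref{Pairs}. Every $x \notin R$ close enough to $y$ lies in some $C_n$ with $n \geq i$, lies in $D_i$, and avoids each $D_l$ with $l \leq i$ and $y \in R_1^l$. Then $y \in R_i(x)$, so $m(x) \geq i$, and hence $r(x) \in R \setminus R_1^i \subseteq B_\epsilon(y)$. Thus $r$ is continuous at $y$.
\end{proof}

\subsection{The components}

\begin{lem}
\label{LocalConnectedness}
Let $a_n \to y$ and $b_n \to y$, where for each $n$ the points $a_n,b_n$ lie in the same component of $Y$. If $V$ is a closed neighbourhood of $y$, then $a_n,b_n$ lie in the same component of $V$ for all large $n$.
\end{lem}
\begin{proof}
Suppose not. Passing to a subsequence and exchanging names, we may assume that $a_n,b_n \in V$, and that the component of $a_n$ in $V$ contains neither $b_n$ nor $y$.

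(A) After passing to a further subsequence, there are disjoint clopen subsets $C_n \ni a_n$ of $V$ which contain neither $y$ nor any $b_m$. Indeed, suppose that finitely many terms and sets have been chosen. All sufficiently late $a_m,b_m$ avoid these sets, which are closed and miss $y$. A sufficiently late $a_n$ also avoids the components in $V$ of the chosen $b_m$, since each of them is either the component of $y$ or a closed set missing $y$. The component of such an $a_n$ is a C-set in $V$, which provides the next clopen set.

Apply Lemma \ref{Retraction} in $V$ to the C-set $V \setminus \bigcup_n C_n$, and replace $C_n$ by its clopen subset $\{x \in C_n \mid r(x)=r(a_n)\}$. Since $r$ is continuous and $r(a_n) \to y$, the new family is locally finite in $V \setminus \{y\}$. Hence $C_M := \bigcup_{n \in M} C_n$ is clopen in $V \setminus \{y\}$ for every $M \subseteq \N$.

(B) Let $V'$ be the closure of $Y \setminus V$. On $V \cap V'$, write $1_{C_M}=h_0+h_1$ with locally constant $h_0 : V \to \Z/2$ and $h_1 : V' \to \Z/2$. Adding a constant to both, we may assume $h_0(y)=0$. Then $h_0+1_{C_M}$ and $h_1$ glue to the indicator function of a clopen subset $O_M$ of $Y \setminus \{y\}$, which coincides with $C_M$ near $y$.

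Let $Q$ be the component of $y$ in $Y$. For large $n$, the set $O_\N$ contains $a_n$ but not $b_n$. Their common component must therefore contain $y$, so $a_n \in Q$. It follows that, for every infinite $M$, the set $O_M \cap Q$ contains some $a_n$. On the other hand, if $M \cap M'$ is finite, then $O_M \cap O_{M'}$ misses a neighbourhood of $y$. It is then clopen in $Y$, and so misses $Q$. There is an uncountable family of infinite subsets of $\N$ with pairwise finite intersections. It yields uncountably many disjoint sets $O_M \cap Q$, each containing some $a_n$, which is impossible.
\end{proof}

Taking $b_n=y$ shows that every connected subspace of $Y$ is locally connected. The next proof uses classical cut-point arguments (cf.\ \cite{Whyburn}).

\begin{lem}
\label{Arcs}
Let $a,b$ lie in a component $Q$, and let $[a,b]$ be the intersection of all connected sets containing them. If $a \neq b$, then $[a,b]$ is an arc from $a$ to $b$. If $a_n,b_n$ are as in Lemma \ref{LocalConnectedness}, then every neighbourhood of $y$ contains $[a_n,b_n]$ for all large $n$.
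\end{lem}
\begin{proof}
The last assertion is immediate from Lemma \ref{LocalConnectedness}. For the first, we work in the connected, locally connected space $Q$.

(A) For $x \neq x'$, the set $[x,x']$ contains a third point. Take a connected open set $V \ni x$ with $x' \notin \overline V$. Let $B$ be the component of $x'$ in $Q \setminus \overline V$, and let $A$ be the component of $x$ in $Q \setminus \overline B$. These are disjoint open sets, and $\emptyset \neq \partial A \subseteq \partial B$. If $\partial A$ contained distinct points $p,q$, then $A \cup \{p,q\}$ and $B \cup \{p,q\}$ would be connected sets, closed in their union, with intersection $\{p,q\}$. This contradicts acyclicity. Thus $\partial A$ is a single point, which lies in $[x,x'] \setminus \{x,x'\}$.

(B) The set $[a,b]$ is compact. If $p \notin [a,b]$, then $a,b$ lie in one component of $Q \setminus \{p\}$. They are joined by a finite chain of connected open sets whose closures miss $p$, and this chain covers $[a,b]$. So $[a,b]$ is closed. Given an open cover of $[a,b]$, add $Q \setminus [a,b]$ and refine to a cover by connected open sets. A finite chain from $a$ to $b$ then yields a finite subcover.

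(C) The set $[a,b]$ is connected. Let $W$ be a component of $Q \setminus [a,b]$. If $x,x'$ were distinct points of $\partial W \subseteq [a,b]$, then
\[
[x,x'] \subseteq [a,b] \cap (W \cup \{x,x'\}) = \{x,x'\},
\]
contrary to (A). So $W$ has exactly one boundary point. Extend a locally constant function on $[a,b]$ to $Q$ by giving it, on each $W$, its value at $\partial W$. The extension is locally constant, because a connected open set meeting both $W$ and $[a,b]$ contains $\partial W$. Hence the function is constant.

Thus $[a,b]$ is a compact, connected and locally connected metric space. It contains an arc from $a$ to $b$, and by definition it equals that arc.
\end{proof}

\subsection{A weaker metric}

Let $\cF$ be the set of continuous functions $Y \to [0,1]$ which are locally constant outside some single component of $Y$.

\begin{lem}
\label{Separation}
For $y \in Y$ and $\epsilon>0$ there is a neighbourhood $U$ of $y$ with the following property: for each $y' \notin B_\epsilon(y)$, some $f \in \cF$ vanishes on $U$ and has $f(y')=1$.
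\end{lem}
\begin{proof}
Otherwise there are points $y_n \notin B_\epsilon(y)$ for which no such $f$ exists with $U=B_{1/n}(y)$. Since $\cF$ contains the indicator functions of clopen sets, a clopen set missing $y$ contains $y_n$ for only finitely many $n$.

Let $Q_0$ and $Q_n$ be the components of $y$ and $y_n$. Passing to a subsequence, we may assume that $Q_n=Q_0$ holds for all $n \geq 1$ or for none. The preceding observation and Lemma \ref{Splitting} show that $R := \bigcup_{n \geq 0} Q_n$ is a C-set, and that each $Q_n$ with $n \geq 1$ is clopen in $R$.

Take $r : Y \to R$ from Lemma \ref{Retraction}, and choose $n$ with $r(B_{1/n}(y)) \subseteq B_{\epsilon/2}(y)$. Define $\theta : R \to [0,1]$ to be $\max\{0,1-2d(\cdot,y_n)/\epsilon\}$ on $Q_n$ and zero elsewhere. Then $f := \theta \circ r$ is continuous, is locally constant outside $R$, and vanishes near $R \setminus Q_n$. So $f \in \cF$. It vanishes on $B_{1/n}(y)$ and has $f(y_n)=1$, a contradiction.
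\end{proof}

\begin{lem}
\label{Kadec}
There are $f_1,f_2,\ldots \in \cF$ and a continuous $\varphi : Y \to [0,1]$ such that:
\begin{enumerate}[(i)]
\item The formula $\rho(x,x') := \sum_j 2^{-j}|f_j(x)-f_j(x')|$ defines a continuous metric on $Y$.
\item The function $\varphi$ is upper semicontinuous with respect to $\rho$.
\item If $\rho(x_k,y) \to 0$ and $\liminf_k \varphi(x_k) \geq \varphi(y)$, then $x_k \to y$ in $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a countable base. Call a pair $(U,V)$ of non-empty basic sets good if, for each $y' \notin V$, some $f \in \cF$ vanishes on $U$ and has $f(y')=1$. By Lemma \ref{Separation}, every point $y$ of a basic set $V$ lies in some $U$ with $(U,V)$ good. For each good pair, choose countably many of these functions so that their common zero set $K_{U,V}$ satisfies $U \subseteq K_{U,V} \subseteq V$. List all the chosen functions as $(f_j)$, adding zero functions if necessary. Each $K_{U,V}$ is $\rho$-closed, so every point of $Y$ has a base of $\rho$-closed neighbourhoods. This gives (i).

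Suppose that a non-empty $\rho$-closed set $K$ lies in an open set $V \subseteq Y$. Cover $K$ by the interiors in $Y$ of $\rho$-closed sets $L_n \subseteq V$, $n \in \N$. Then
\[
K' := K \cup \bigcup_n \{x \in L_n \mid \dist_\rho(x,K) \leq 1/n\}
\]
is $\rho$-closed, and $K \subseteq \Int K' \subseteq K' \subseteq V$. Repeating this as in Urysohn's lemma gives $\rho$-closed sets $K_t \subseteq V$ for dyadic $t \in (0,1]$, with $K_1=K$ and $K_t \subseteq \Int K_s$ for $s<t$. The function $\psi(x) := \sup(\{0\} \cup \{t \mid x \in K_t\})$ is continuous on $Y$ and upper semicontinuous for $\rho$. It equals $1$ on $K$ and vanishes outside $V$.

Let $\psi_i$ be the functions so obtained from the inclusions $K_{U,V} \subseteq V$, and put $\varphi := \sum_i 2^{-i}\psi_i$. Then (ii) holds. Each $\varphi-2^{-i}\psi_i$ is also upper semicontinuous for $\rho$, so the hypotheses of (iii) imply $\liminf_k \psi_i(x_k) \geq \psi_i(y)$ for all $i$. If $(U,V)$ is good and $y \in U$, this forces $x_k \in V$ for large $k$.
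\end{proof}

\subsection{Existence of a scaffold (Proof of Theorem \ref{Scaffold})}

\begin{proof}
Take $f_n,\rho,\varphi$ from Lemma \ref{Kadec}. Let $Q_n$ be a component outside which $f_n$ is locally constant, and let $r_n : Y \to Q_n$ be given by Lemma \ref{Retraction}. Put $Y_n := Y \setminus (Q_1 \cup \dots \cup Q_n)$, and call $n$ \emph{new} if $Q_n \subseteq Y_{n-1}$.

(A) Starting with $\cP_0 := \{Y\}$, we construct countable partitions $\cP_n$ of $Y_n$ into non-empty clopen subsets of $Y$, called cells. We require that each cell of $\cP_n$ lie in a cell of $\cP_{n-1}$, that $r_n$ be constant on it, and that its $\rho$-diameter be at most $2^{1-n}$. We also require that, for each $\epsilon>0$, only finitely many cells of $\cP_n$ have $\rho$-diameter greater than $\epsilon$.

To obtain $\cP_n$, partition $Y \setminus Q_n$ into clopen subsets of $Y$ on which $r_n$ is constant, and intersect these with the cells of $\cP_{n-1}$. Call the resulting sets $C_1,C_2,\dots$. Each $Q_j$ meets at most one of them, so there are integers $m_k \geq n$ tending to infinity with $C_k \subseteq Y_{m_k}$. The functions $f_1,\dots,f_{m_k}$ are locally constant on $C_k$. We can therefore cut $C_k$ into finitely many clopen sets on which each of them oscillates by at most $2^{-m_k}$. These sets have $\rho$-diameter at most $2^{1-m_k}$, as required.

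Call the pairs $(n,C)$ with $C \in \cP_n$ \emph{nodes}. Along any sequence of distinct nodes, the $\rho$-diameters tend to zero. Enumerate the nodes, and for the $j$-th node $(n,C)$ choose a point
\begin{equation}
\label{Label}
\Lambda(n,C) \in C \quad \text{with} \quad \varphi(\Lambda(n,C)) \geq \sup_C \varphi - 1/j.
\end{equation}

(B) Let $n$ be new, and let $C_n^*$ be the cell of $\cP_{n-1}$ containing $Q_n$. Choose $q_n \in Q_n$ with $\varphi(q_n) \geq \sup_{Q_n}\varphi - 2^{-n}$. Let $G_n$ be the union of $Q_n$ and all cells $C \in \cP_n$ with $C \subseteq C_n^*$ and $\sup_C \varphi \leq \varphi(r_n(C))+2^{-n}$. Then
\begin{equation}
\label{Gate}
\varphi(r_n(x)) \geq \varphi(x)-2^{-n}, \qquad \varphi(q_n) \geq \varphi(x)-2^{1-n}, \qquad x \in G_n.
\end{equation}
We claim that $G_n$ is clopen. Its complement is the union of $Y \setminus C_n^*$ and some cells, so it is closed. Openness needs checking only at points $y \in Q_n$. Let $y_k \to y$ with $y_k \in C_n^* \setminus Q_n$, and let $C_k \in \cP_n$ contain $y_k$. Each cell of $\cP_n$ is closed and misses $y$, so it occurs only finitely often in this sequence. Hence $\diam_\rho C_k \to 0$, and Lemma \ref{Kadec}(ii) gives
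\[
\limsup_k \sup_{C_k} \varphi \leq \varphi(y) = \lim_k \varphi(r_n(y_k)).
\]
Thus $y_k \in G_n$ for large $k$, which proves the claim.

(C) Let $\cD$ be the disjoint union of $Y$ and the set of nodes, and let $\Lambda$ fix $Y$ pointwise. For new $n$, order $Q_n$ by writing $x \leq x'$ if $x \in [q_n,x']$. By Lemma \ref{Arcs} this is an order tree with $I(x,x')=[x,x']$.

We order $\cD$ in stages, starting with the root $(0,Y)$. To attach a set at $v$ means to place it above exactly those elements already present which are $\leq v$. At stage $n \geq 1$, first attach $Q_n$ at $(n-1,C_n^*)$ if $n$ is new. Then attach each node $(n,C)$ as follows:
\begin{itemize}
\item at the point $r_n(C) \in Q_n$, if $n$ is new and $C \subseteq G_n$;
\item at the node $(n-1,C')$ with $C' \supseteq C$, otherwise.
\end{itemize}
In both cases $(n,C)$ lies above the node $(n-1,C')$ with $C' \supseteq C$. Finally, place each $x \in \bigcap_n Y_n$, as a maximal element, above the chain of nodes whose cells contain $x$.

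Attaching preserves the property of being an order tree. Distinct points of $\bigcap_n Y_n$ eventually lie in different cells, since $\rho$ is a metric, so greatest lower bounds still exist after the last step. Thus $\cD$ is an order tree. By construction, for $x \in Y$,
\begin{align}
\label{AboveNode} x \geq (n,C) &\iff x \in C, \\
\label{AbovePoint} x \geq w &\iff x \in G_n \text{ and } w \in [q_n,r_n(x)] \qquad (n \text{ new},\ w \in Q_n).
\end{align}

(D) It remains to prove \eqref{ScaffoldCondition}. Let $y_k \to y$ and $w_k \in I(y,y_k)$. It suffices to find a subsequence along which $\Lambda w_k \to y$. Choose $x_k \in \{y,y_k\}$ with $w_k \leq x_k$, so that $x_k \to y$. Passing to a subsequence, we are in one of five cases.

\emph{Case 1: every $w_k$ lies in $\bigcap_n Y_n$.} Then $w_k$ is maximal, so $\Lambda w_k = x_k \to y$.

\emph{Case 2: the $w_k$ are distinct nodes.} By \eqref{AboveNode}, the cell of $w_k$ contains $x_k$. Hence $\rho(\Lambda w_k,y) \to 0$, and \eqref{Label} gives $\liminf_k \varphi(\Lambda w_k) \geq \varphi(y)$. Lemma \ref{Kadec}(iii) applies.

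\emph{Case 3: $w_k \in Q_{n_k}$ with new indices $n_k \to \infty$.} By \eqref{AbovePoint}, we have $x_k \in G_{n_k}$ and $w_k \in [q_{n_k},r_{n_k}(x_k)]$. The point $x_k$ and both ends of this arc lie in $C^*_{n_k}$, whose $\rho$-diameter tends to zero. By \eqref{Gate} and Lemma \ref{Kadec}(iii), both ends converge to $y$. Lemma \ref{Arcs} gives $w_k \to y$.

\emph{Case 4: every $w_k$ lies in $Q_n$ for one new $n$.} Since $x_k \in G_n$ and $G_n$ is clopen, it contains $y$ and, for large $k$, also $y_k$. If $y \notin Q_n$, then $y$ and $y_k$ eventually share a cell $C \in \cP_n$. This gives $w_k \geq y \wedge y_k \geq (n,C)$, contrary to \eqref{AboveNode}. So $y \in Q_n$, and \eqref{AbovePoint} gives $w_k \in [y,r_n(y_k)]$. Since $r_n(y_k) \to y$, Lemma \ref{Arcs} gives $w_k \to y$.

\emph{Case 5: every $w_k$ equals one node $(n,C)$.} Then $y \in C$, because $C$ is closed. Either $y$ lies in a cell $C' \in \cP_{n+1}$, or $n+1$ is new and $y \in Q_{n+1} \subseteq G_{n+1}$. These sets $C'$ and $G_{n+1}$ are open. For large $k$ we therefore have $y \wedge y_k \geq (n+1,C')$ or $y \wedge y_k \geq q_{n+1}$. In either event $y \wedge y_k > w_k$, so this case cannot occur.
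\end{proof}

\section{Continuous Enumeration for Unitary Operators}
\label{UnitarySection}

\subsection{Ordered enumerations (Proof of Theorem \ref{Unitary}(i))}
\label{Ordered}

\begin{proof}
By \eqref{Spectrum}, it suffices to enumerate a continuous mapping $S : Y \to M := \eS_\infty(\T,1)$. For $\theta \in (0,2\pi)$, let $M_\theta$ be the open set of multisets not containing $e^{i\theta}$. For a member of $M_\theta$, list the arguments of its points other than $1$, with multiplicity, as
\[
0 \leq \dots \leq x^\theta_{-1} \leq x^\theta_0 < \theta < x^\theta_1 \leq x^\theta_2 \leq \dots \leq 2\pi,
\]
padding with $0$ or $2\pi$ if a side is finite. On $M_\theta \cap M_{\theta'}$, let $n_{\theta\theta'}$ count the arguments between $\theta$ and $\theta'$, with a negative sign if $\theta'<\theta$. This function is locally constant, since a sufficiently small displacement moves no point across $e^{i\theta}$ or $e^{i\theta'}$. We have
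\begin{equation}
\label{Shift}
n_{\theta\theta'}+n_{\theta'\theta''}=n_{\theta\theta''}, \qquad x^{\theta'}_j = x^\theta_{j+n_{\theta\theta'}}.
\end{equation}
Moreover, $x_j^\theta<\theta'$ if and only if $j \leq n_{\theta\theta'}$. Each multiset lies in $M_{\theta'}$ for a dense set of $\theta'$, so each $x_j^\theta$ is continuous on $M_\theta$.

Take a locally finite partition of unity $(\chi_\theta)$ on the metric space $M$, subordinate to $(M_\theta)$. The functions $w_\theta := \sum_{\theta'} \chi_{\theta'} n_{\theta\theta'}$ are continuous on $M_\theta$ and satisfy $w_\theta-w_{\theta'}=n_{\theta\theta'}$. Hence the functions $e^{2\pi i w_\theta}$ glue to a continuous mapping $\Delta : M \to \T$.

Let $\ell$ be a lift of $\Delta \circ S$. On $S^{-1}(M_\theta)$, the function $k_\theta := w_\theta \circ S-\ell$ is continuous and integer-valued. By \eqref{Shift},
\[
\xi_j(y) := x^\theta_{j+k_\theta(y)}(S(y)), \qquad j \in \Z,
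\]
does not depend on $\theta$. It is continuous on $Y$, and the functions $e^{i\xi_j}$ enumerate $S$.
\end{proof}

We call such an enumeration \textbi{ordered}. The proof needs a lift only of $\Delta \circ S$, whose winding number along a loop is, up to sign, the spectral flow.

\subsection{Lifts from enumerations (Proof of Theorem \ref{Unitary}(ii))}

For a continuous $f : Y \to \T$, consider the covering space
\[
E_f := \{(y,t) \in Y \times \R \mid f(y)=e^{2\pi i t}\}
\]
of $Y$. A \textbi{labelling} of $E_f$ is a locally constant function $c : E_f \to \N$ which is injective on each fibre.

\begin{lem}
\label{Labelling}
If the spectrum of every continuous family $Y \to \eU_\Phi(\cH,1)$ has a continuous enumeration, then every $E_f$ has a labelling.
\end{lem}
\begin{proof}
Let $z(t) := \exp(\pi i(1+\tanh t))$, a homeomorphism of $\R$ onto $\T \setminus \{1\}$. On $\cH=\ell^2(\Z)$, define $D(t)e_j := z(t+j)e_j$. Write the shift $e_j \mapsto e_{j+1}$ as $e^{iB}$, with $B$ bounded and self-adjoint. Then $V(t) := e^{itB}D(t)e^{-itB}$ is a continuous $1$-periodic family in $\eU_1(\cH,1)$. Thus $U(y) := V(t)$, for $(y,t) \in E_f$, defines a continuous family on $Y$. Its eigenvalues are the numbers $z(t)$ with $(y,t) \in E_f$, and they are simple.

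Given a continuous enumeration $(\lambda_j)$ of $\sigma(U)$, let $c(y,t)$ be the unique $j$ with $\lambda_j(y)=z(t)$. This is injective on fibres. Near a point where $c=j$, the function $z^{-1}(\lambda_j(y))-t$ is continuous and integer-valued, so it vanishes. Hence $c$ is locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Unitary}(ii)]
Fix $f : Y \to \T$ and a labelling $c$ of $E := E_f$. If $Y$ is locally connected, then each component of $E$ covers a component of $Y$. It does so injectively, because $c$ is constant on it. This gives a lift on each component of $Y$, and hence on $Y$.

Now let $Y$ be second countable, and fix a countable base of non-empty open sets for $E$. Put $\tau(y,t) := (y,t+1)$ and $c_j := c \circ \tau^{-j}$. For basic sets $B,B'$, let $N(B,B')$ be the set of $k \geq 1$ such that $B$ and $\tau^kB'$ are not split in $E$. For each such $k$, they fail to be split in some clopen set $C$ on which $c_0,\dots,c_{k-1}$ are constant. These $k$ constants are distinct.

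(A) There is a function $g : \N \to \Z$ with the following property. Whenever $N(B,B')$ is infinite and $m \in \{0,1\}$, some $k$ and $C$ as above satisfy
\begin{equation}
\label{Generic}
\sum_{j=0}^{k-1} g(c_j) = m \quad \text{on } C.
\end{equation}
Indeed, treat the countably many triples $(B,B',m)$ in turn, fixing finitely many values of $g$ at each step. If $k \in N(B,B')$ exceeds the number of values already fixed, then at least one term in \eqref{Generic} is still free.

For $e=(y,t) \in E$, put $G(e) := \int_0^t g(c_{\lfloor s \rfloor}(e))\,ds$. This function is continuous, and
\begin{equation}
\label{Cocycle}
G(e) = G(\tau^{-k}e) + \sum_{j=0}^{k-1} g(c_j(e)), \qquad k \geq 1.
\end{equation}
So $\exp(2\pi i G)$ descends to a continuous $f' : Y \to \T$. Let $c'$ be a labelling of $E_{f'}$. The functions $\kappa_m(e) := c'(y,G(e)+m)$, for $m=0,1$, are locally constant on $E$ and nowhere equal.

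Cover $E$ by basic sets $B_1,B_2,\dots$ on each of which $c,\kappa_0,\kappa_1$ are constant. We claim that $N(B,B')$ is finite for any two of them. Otherwise, for $m \in \{0,1\}$, take $k$ and $C$ as in \eqref{Generic}. By \eqref{Cocycle}, $\kappa_0=\kappa_m \circ \tau^{-k}$ on $C$. Thus $\kappa_0$ equals $\kappa_0(B)$ on $B \cap C$ and equals $\kappa_m(B')$ on $\tau^kB' \cap C$. These sets are not split in $C$, so $\kappa_0(B)=\kappa_m(B')$. As this holds for both $m$, we obtain the contradiction $\kappa_0(B')=\kappa_1(B')$.

(B) Put $A_m := B_1 \cup \dots \cup B_m$, with $A_0 := \emptyset$. By (A) and symmetry, $A_m$ and $\tau^kA_m$ are split for all but finitely many $k \in \Z$. Choose integers $m(k) \geq 0$, tending to infinity with $|k|$, and clopen sets $H_k$ which contain $\tau^kA_{m(k)}$ and miss $A_{m(k)}$. The family $(H_k)$ is locally finite, so
\[
D_i := \{e \in E \mid c(e)=c(B_i)\} \setminus \bigcup_{m(k) \geq i} H_k
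\]
is clopen. It contains $B_i$ and meets each fibre at most once. It is therefore the graph of a lift of $f$ over an open set $W_i \subseteq Y$, and the $W_i$ cover $Y$.

If $m(k) \geq \max\{i,l\}$, then $\tau^{-k}D_i$ misses $A_l$. So the translates of $D_i$ form a locally finite family. Their union, which is the inverse image of $W_i$, is closed, and hence $W_i$ is clopen. Using the $i$-th lift on $W_i \setminus \bigcup_{l<i} W_l$ gives a lift of $f$ on $Y$.
\end{proof}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{The Countability Hypotheses}

\subsection{A non-separable real tree}

The following construction adapts Kurepa's diagonal argument for trees which are not countable unions of antichains (see \cite{Todorcevic}).

\begin{pro}
There are a real tree $T$ and a Lipschitz family $A : T \to \fS_1(\cH)$ of normal operators whose spectrum has no continuous enumeration.
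\end{pro}
\begin{proof}
Let $e_0,e_1,\dots$ be an orthonormal basis of $\cH$. Let $K$ be the union of the segment $[0,e_0]$ and the teeth $[2^{-n}e_0,2^{-n}e_n]$, $n \in \N$. With its path metric $d_K$, this is a real tree, and $K \setminus \{0\}$ is connected.

Let $\Sigma$ be the set of injective mappings $s : \alpha \to \N$, where $\alpha$ ranges over the countable ordinals. Let $K_s$ be the union of $[0,e_0]$ and the teeth whose indices are not values of $s$. For $v \in K_s$, define $x(s,v) \in K^\Sigma$ to have coordinate $2^{-s(\beta)}e_{s(\beta)}$ at $s|_\beta$ for each $\beta<\alpha$, coordinate $v$ at $s$, and all other coordinates zero. Let $T$ be the set of these points, with the metric $\sum_{s} d_K(x_s,x'_s)$.

The origin is joined to $x(s,v)$ by a geodesic in $T$ which moves the coordinates one at a time, passing through the points $x(s|_\beta,0)$ in order. Its length is finite because $s$ is injective. Two such geodesics share an initial segment, and their remaining parts together form a geodesic. Hence $T$ is a real tree.

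The set $\Sigma$ has the cardinality of the continuum, so there is an injection $\zeta : \Sigma \to \T$. Put
\[
A(x) := \sum_{s \in \Sigma} \zeta(s)\,\langle \,\cdot\,, x_s\rangle\, x_s.
\]
This family is $2$-Lipschitz in the trace norm. The coordinates of $x$ are mutually orthogonal, so $A(x)$ is normal. Its non-zero eigenvalues are the numbers $\mu_s(x) := \zeta(s)\|x_s\|^2$ with $x_s \neq 0$, and they are simple. Each set $W_s := \{x \mid x_s \neq 0\}$ is connected, since along a geodesic of $T$ the $s$-coordinate stays on the arc of $K$ between its end values.

Suppose that $(\lambda_j)$ is a continuous enumeration. As $\mu_s$ is a simple isolated eigenvalue on $W_s$, the set where $\lambda_j=\mu_s$ is clopen in $W_s$. So there is $c(s) \in \N$ with $\lambda_{c(s)}=\mu_s$ throughout $W_s$. If $s'$ properly extends $s$, then $x(s',e_0) \in W_s \cap W_{s'}$, and therefore $c(s) \neq c(s')$. The recursion $s(\beta) := c(s|_\beta)$ now defines an injection of the first uncountable ordinal into $\N$, which is impossible.
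\end{proof}

\subsection{Unitary enumeration without lifts}

\begin{pro}
There is a Hausdorff space $Y$ with $H^1(Y) \neq 0$ on which every continuous $S : Y \to \eS_\infty(\T,1)$ has a continuous enumeration.
\end{pro}
\begin{proof}
Fix a non-principal ultrafilter $\fu$ on $\N$. Let $Y$ consist of the clopen intervals $I_n=\{n\} \times [0,1]$ and two further points $a,b$, whose basic neighbourhoods are
\[
\{a\} \cup (N \times [0,\epsilon)), \qquad \{b\} \cup (N \times (1-\epsilon,1]), \qquad N \in \fu,\ 0<\epsilon<1.
\]
Let $\chi : [0,1] \to [0,1]$ be continuous, equal to $0$ near $0$ and to $1$ near $1$. The function $e^{2\pi i n\chi(t)}$, extended by $1$ at $a,b$, is continuous. A lift would be bounded near $a$ and $b$, and yet increase by $n$ along $I_n$. Hence $H^1(Y) \neq 0$.

Both $Y \setminus \{b\}$ and $Y \setminus \{a\}$ have $H^1=0$, because a lift near the remaining extra point continues along each interval. By \S\ref{Ordered}, $S$ has ordered enumerations $(\lambda_j)_{j \in \Z}$ and $(\mu_j)_{j \in \Z}$ on these two sets respectively. On $I_n$ we have $\lambda_j=\mu_{j+k(n)}$ for some integer $k(n)$. If $k$ is constant on a member of $\fu$, then the $\lambda_j$ extend to an enumeration on $Y$.

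Otherwise $|k(n)| \to \infty$ along $\fu$. Let $\lambda_j'$ equal $\lambda_j$ at $a$ and on those $I_n$ with $|k(n)|>2|j|$, and equal $1$ elsewhere. It agrees with $\lambda_j$ near $a$. It is also continuous at $b$: since the arguments of the $\mu_l$ are continuous and monotone in $l$, we have $\mu_l(y) \to 1$ jointly as $y \to b$ and $|l| \to \infty$. Define $\mu'_j$ symmetrically. No branch on $I_n$ is used twice, because $|j|$ and $|j+k(n)|$ cannot both be less than $|k(n)|/2$. Extending each unused branch on each $I_n$ by $1$ completes the enumeration.
\end{proof}

\end{document}
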